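\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Fg}{\mathbf{Fg}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Finite generation for cyclotomic Sergeev algebras]{Cohomology operators and finite generation\\ for cyclotomic Sergeev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
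We prove that every cyclotomic Sergeev algebra on $n$ strands satisfies the finite generation conditions $\Fg$ when the characteristic is zero or an odd prime larger than $n$. The cohomology is finite over $n$ explicit Hochschild classes. In every odd characteristic, the same classes bound the complexity of all modules and prove the Auslander--Reiten conjecture for these algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Snashall and Solberg \cite{SS} attached support varieties to modules over a finite dimensional algebra by means of Hochschild cohomology. These varieties detect projectivity, complexity and periodicity once the finite generation conditions $\Fg$ of \cite{EHSST} are known. For algebras of Hecke type the conditions are hard to verify, as there is no tensor product of modules. Linckelmann \cite{Lin} verified them in characteristic zero for Iwahori--Hecke algebras of type $A$, and for types $B$ and $D$ at roots of unity of odd order; see \cite{NX} for the resulting support theory.

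This paper treats the same problem for the cyclotomic Sergeev algebras $\Lambda=\Lambda_n^f$, also called degenerate cyclotomic Hecke--Clifford algebras. They are the quotients, introduced by Brundan and Kleshchev \cite{BK}, of Nazarov's affine Sergeev algebra \cite{Naz} by a polynomial $f$ whose degree $\ell$ is called the level. In level one $\Lambda$ is a twisted group algebra, and finite generation is a consequence of the theorem of Evens \cite{Ev}. In higher level the blocks are described by the quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka \cite{KKT}, which cannot be reduced to ordinary quiver Hecke algebras. Their centres and cocentres have been studied in \cite{Ruff,LS}, but we know of no earlier finite generation theorem for their cohomology.

\begin{thm*}[Th.~\ref{thm:main}]
Suppose that the characteristic is zero or an odd prime $p>n$. Then $\Lambda_n^f$ satisfies $\Fg$ for every $f$. More precisely, there are classes $z_1,\dots,z_n\in\HH^*(\Lambda)$ such that $\HH^*(\Lambda)$ and all the modules $\Ext^*_\Lambda(M,N)$ are finitely generated over $k[z_1,\dots,z_n]$. The class $z_i$ has degree $2i$ if $\ell$ is even and degree $4i$ if $\ell$ is odd.
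\end{thm*}

The classes $z_i$ exist in every characteristic other than two. They give $\Fg$ for each block whose modules are projective over the finite Sergeev algebra, in particular for the block that corresponds to the cyclotomic odd nilHecke algebra (Corollary~\ref{cor:nil}). They also have the following consequence for arbitrary blocks.

\begin{thm*}[Th.~\ref{thm:cx} and Th.~\ref{thm:AR}]
In any odd characteristic $p$, every $\Lambda_n^f$-module $M$ has complexity at most $n+\lfloor n/p\rfloor$. If $\Ext^t_\Lambda(M,M)=0$ for all large $t$, then $M$ is projective.
\end{thm*}

We do not prove $\Fg$ for arbitrary blocks when $3\le p\le n$; Remark~\ref{rem:gap} explains what is missing. Hecke--Clifford algebras with a quantum parameter are not treated.

The $z_i$ are modelled on the operators of Gulliksen and Eisenbud over complete intersections \cite{Gu,Ei}. The algebra $\Lambda$ is cut out by $n$ elements $f(y_1),\dots,f(y_n)$ which are not central, so the individual operators $\chi_1,\dots,\chi_n$ are not available. We show that their invariant polynomials are. The proof replaces $\Lambda$ by a dg algebra, a Clifford counterpart of the dg enhancements of Naisse--Vaz \cite{NV} and Maksimau--Vaz \cite{MV}. The key computation, Lemma~\ref{lem:dunkl}, uses elements of the same shape as the Dunkl operators in Wang's double affine Hecke--Clifford algebra \cite{Wang}. In small characteristic we also adapt the argument of Hopkins and Smith \cite{HS} for constructing self-maps.

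\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects what we need about Sergeev algebras. Section~\ref{sec:dg} builds the dg model of $\Lambda$. In Section~\ref{sec:ops} we resolve its diagonal, construct the operators and describe their Koszul objects. Section~\ref{sec:main} deduces finite generation, and Section~\ref{sec:further} contains the results on complexity and self-extensions.

\subsection*{Conventions and notation}
The field $k$ is algebraically closed of characteristic $p\ne2$, where $p=0$ is allowed. Superalgebras are regarded as ordinary algebras, and $[a,b]=ab-ba$. Unadorned tensor products are over $k$. The letters $M,N,Y$ denote finite dimensional left modules. Complexes are graded homologically. In a derived category we write $\Hom^t(X,X')$ for $\Hom(X,X'[t])$.

\section{Sergeev algebras}\label{sec:prelim}

\subsection{Definitions}
The finite Sergeev algebra $K$ is generated by the symmetric group $S_n$ and by anticommuting elements $c_1,\dots,c_n$, with $c_i^2=1$ and $\sigma c_i\sigma^{-1}=c_{\sigma(i)}$. Let $G\subseteq K^\times$ be the group generated by $S_n$, the $c_i$ and $-1$. It has order $2^{n+1}n!$, and $K$ is a direct factor of $kG$. Hence $K$ is self-injective, and it is semisimple if $p=0$ or $p>n$.

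If $V$ is a $G$-module on which the element $-1\in G$ acts trivially, let $V\rtimes K$ be the $K$-bimodule $V\otimes K$ with $g(v\otimes a)b=gv\otimes gab$. It is free on each side, and $(V\rtimes K)\otimes_KY=V\otimes Y$ with the diagonal action.

Write $s_{ij}$ for the transpositions, with $s_{ii}=1$, and put $s_i=s_{i,i+1}$. The affine Sergeev algebra $H$ is generated by $K$ and commuting elements $x_1,\dots,x_n$, subject to
\begin{gather*}
c_jx_i=(-1)^{\delta_{ij}}x_ic_j,\qquad s_ix_j=x_js_i\quad(j\ne i,i+1),\\
s_ix_i=x_{i+1}s_i-1-c_ic_{i+1}.
\end{gather*}
The monomials in the $x_i$ form a basis of $H$ as a left and as a right $K$-module \cite{Naz,Kl}. We filter $H$ by degree in the $x_i$.

Fix a monic polynomial $f$ of degree $\ell\ge1$ with $f(-x)=\varepsilon f(x)$, where $\varepsilon=(-1)^\ell$. The cyclotomic Sergeev algebra is
\[
\Lambda=\Lambda_n^f=H/Hf(x_1)H .
\]
It is a finite dimensional Frobenius algebra \cite{BK}, \cite[\S6]{Sav}.

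\subsection{Equivariant generators}
Put $y_i=s_{1i}x_1s_{1i}$. Then
\[
\sigma y_i\sigma^{-1}=y_{\sigma(i)},\qquad c_jy_i=(-1)^{\delta_{ij}}y_ic_j,\qquad x_i-y_i\in K .
\]
In particular $\gr H=k[y_1,\dots,y_n]\rtimes K$. For $i\ne j$ put
\[
\bar s_{ij}=c_ic_js_{ij},\qquad r_{ij}=s_{ij}+\bar s_{ij}.
\]
The defining relation for $s_1x_1$ says that $x_2=y_2+r_{12}$.

\begin{lem}\label{lem:rank2}
Let $s=s_{12}$ and $C=c_1c_2$. Let $Z$ be the ring of symmetric polynomials in $x_1,x_2$ all of whose terms have even degree. Then $Z$ commutes with $s$ and $C$. Moreover, for every polynomial $h$ in one variable,
\[
s\,h(x_1)=h(x_2)\,s-\frac{h(x_1)-h(x_2)}{x_1-x_2}-C\,\frac{h(x_1)-h(-x_2)}{x_1+x_2}.
\]
\end{lem}

\begin{proof}
For $h=x^m$ the formula follows by induction from $sx_1=x_2s-1-C$ and $x_2C=-Cx_2$. Combining these two relations with $sx_2=x_1s+1-C$, one finds that $s$ commutes with $x_1x_2$ and with $x_1^2+x_2^2$. These elements generate $Z$, and they commute with $C$.
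\end{proof}

\begin{lem}\label{lem:induced}
Every finite dimensional $H$-module $M$ has a finite resolution by modules $H\otimes_KY$ with $Y$ finite dimensional.
\end{lem}

\begin{proof}
Consider the normalised relative bar resolution of $M$, with terms $H\otimes_K\bar H^{\otimes_Km}\otimes_KM$, where $\bar H=H/K$. Filter it by the total degree $w$ of the factors $\bar H$. The two outer faces lower $w$. The layer of weight $w$ is therefore $H\otimes_K(\mathrm{Bar}_w\otimes M)$, where $\mathrm{Bar}_w$ is the weight $w$ part of the reduced bar complex of $k[y_1,\dots,y_n]$. The complex $\mathrm{Bar}_w$ is acyclic for $w>n$, and $H$ is free over $K$. Hence the subcomplex of weight at most $n$ is still a resolution, and it has the required form.
\end{proof}

\subsection{The $\Fg$ conditions}
A finite dimensional algebra $B$ satisfies $\Fg$ if $\HH^{\mathrm{ev}}(B)$ has a Noetherian graded subalgebra, containing $\HH^0(B)$, over which every $\Ext^*_B(M,N)$ is finitely generated \cite{EHSST}. We shall use that the action of an even Hochschild class on $\Ext^*_B(M,N)$ can be computed through either $M$ or $N$ \cite{SS}.

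\section{A dg model}\label{sec:dg}

\subsection{A bimodule and its symmetric tensors}
Let $P\subseteq H$ be the subalgebra generated by all $x_i$, all $c_i$, and $s_2,\dots,s_{n-1}$. It has an automorphism $\varphi$ which sends $c_1$ to $\varepsilon c_1$ and fixes the other generators. Let $\cN$ be the $H$-bimodule generated by one element $\omega_1$, with the relations
\[
b\,\omega_1=\omega_1\,\varphi(b)\qquad(b\in P).
\]
Thus $\cN$ is $H\otimes_PH$ with one of the two actions of $P$ twisted by $\varphi$. Put $\omega_i=s_{1i}\omega_1s_{1i}$. The elements $s_{11},\dots,s_{1n}$ are a basis of $H$ over $P$ on either side, so $\omega_1,\dots,\omega_n$ are a basis of $\cN$ over $H$ on either side. Since $\omega_1$ commutes with $x_1=y_1$ and with $x_2=y_2+r_{12}$, conjugation by $S_n$ gives
\begin{equation}\label{eq:omega}
\begin{gathered}
\sigma\omega_i\sigma^{-1}=\omega_{\sigma(i)},\qquad c_j\omega_i=\varepsilon^{\delta_{ij}}\omega_ic_j,\\
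[y_i,\omega_i]=0,\qquad [y_j,\omega_i]=[\omega_i,r_{ij}]\quad(i\ne j).
\end{gathered}
\end{equation}

Let $U$ be the span of the $\omega_i$. It is a $G$-module under conjugation. Let $T=\bigoplus_m T_m$ be the tensor algebra of $\cN$ over $H$. Multiplication gives isomorphisms $H\otimes U^{\otimes m}\cong T_m\cong U^{\otimes m}\otimes H$.

Call $u=\sum u_i\omega_i\in U$ \emph{generic} if $u_i\ne\pm u_j$ for all $i\ne j$.

\begin{lem}\label{lem:dunkl}
For generic $u$ and each $j$, put
\[
\rho_j(u)=\sum_{i\ne j}\Big(\frac{u_i}{u_i-u_j}\,s_{ij}+\frac{u_i}{u_i-\varepsilon u_j}\,\bar s_{ij}\Big)\in K .
\]
Then $y_j+\rho_j(u)$ commutes with $u$ in $T$.
\end{lem}

\begin{proof}
Conjugation by $\bar s_{ij}$ sends $\omega_i$ to $\varepsilon\omega_j$ and $\omega_j$ to $\varepsilon\omega_i$. Therefore
\begin{align*}
[\omega_i,s_{ij}]&=(\omega_i-\omega_j)s_{ij},& [u,s_{ij}]&=(u_i-u_j)[\omega_i,s_{ij}],\\
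[\omega_i,\bar s_{ij}]&=(\omega_i-\varepsilon\omega_j)\bar s_{ij},& [u,\bar s_{ij}]&=(u_i-\varepsilon u_j)[\omega_i,\bar s_{ij}].
\end{align*}
By \eqref{eq:omega} we get $[y_j,u]=\sum_{i\ne j}u_i[\omega_i,r_{ij}]=[u,\rho_j(u)]$.
\end{proof}

Let $\Gamma^mU\subseteq U^{\otimes m}$ be the space of symmetric tensors. As $k$ is infinite, it is spanned by the powers $u^m$ of generic vectors. Put $\Gamma_m=H\cdot\Gamma^mU\subseteq T_m$ and $\Gamma=\bigoplus_m\Gamma_m$.

\begin{cor}\label{cor:gamma}
We have $\Gamma_m=\Gamma^mU\cdot H$. In particular $\Gamma_m$ is a sub-bimodule of $T_m$, and it is free on each side.
\end{cor}

\begin{proof}
The space $\Gamma^mU$ is $G$-stable, so $K\cdot\Gamma^mU=\Gamma^mU\cdot K$. For generic $u$, Lemma~\ref{lem:dunkl} shows that $[y_j,u^m]=[u^m,\rho_j(u)]$ lies in this space. Since $K$ and the $y_j$ generate $H$, both $H\cdot\Gamma^mU$ and $\Gamma^mU\cdot H$ equal the sub-bimodule generated by $\Gamma^mU$.
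\end{proof}

\subsection{The differential}
We have $bf(x_1)=f(x_1)\varphi(b)$ for $b\in P$. Hence there is a bimodule map $d\colon\cN\to H$ with $d\omega_i=f(y_i)$. Place $\cN$ in degree one and extend $d$ to an $H$-bilinear graded derivation of $T$. Its square is zero, because it is a derivation vanishing on generators.

\begin{lem}\label{lem:dgamma}
We have $d(\Gamma_2)=0$. Equivalently, $du$ commutes with $u$ in $T$ for every $u\in U$.
\end{lem}

\begin{proof}
By \eqref{eq:omega}, $d(\omega_i^2)=[f(y_i),\omega_i]=0$. By $S_n$-symmetry it remains to show that
\[
\xi:=d(\omega_1\omega_2+\omega_2\omega_1)=[f(y_2),\omega_1]+[f(y_1),\omega_2]
\]
vanishes. Use the notation of Lemma~\ref{lem:rank2}, and put $\bar s=\bar s_{12}$. Then $s\bar ss=-\bar s$, and the two summands of $\xi$ are conjugate under $s$. The ring $Z$ commutes with $x_1$, $\omega_1$ and $s$, hence also with $y_2$ and $\omega_2$.

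Suppose first that $f$ is odd. Lemma~\ref{lem:rank2} gives $f(y_2)=f(x_2)-\alpha s-\beta\bar s$, where
\[
\alpha=\frac{f(x_1)-f(x_2)}{x_1-x_2},\qquad \beta=\frac{f(x_1)+f(x_2)}{x_1+x_2}
\]
both lie in $Z$. As $\omega_1$ commutes with $f(x_2)$, we obtain
\[
[f(y_2),\omega_1]=\alpha(\omega_1-\omega_2)s+\beta(\omega_1+\omega_2)\bar s .
\]
Conjugation by $s$ changes the sign of both terms, so $\xi=0$.

Suppose now that $f$ is even. Put $b=(f(x_1)-f(x_2))/(x_1^2-x_2^2)$ and $a=f(x_1)-bx_1^2$. Both lie in $Z$, and $f(y_i)=a+by_i^2$ for $i=1,2$. It therefore suffices to treat $f=x^2$. Put $\eta=\omega_1-\omega_2$, $r=r_{12}=s+\bar s$ and $r'=r_{21}=s-\bar s$. Using $\varepsilon=1$ we have
\[
[y_2,\omega_1]=\eta r,\quad [y_1,\omega_2]=-\eta r',\quad ry_2=y_1r',\quad r'y_1=y_2r,\quad r^2=r'^2=2 .
\]
The first two identities also give $[y_2,\eta]=\eta r$ and $[y_1,\eta]=\eta r'$. Hence
\begin{align*}
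\xi&=(y_2\eta r+\eta ry_2)-(y_1\eta r'+\eta r'y_1)\\
&=[y_2,\eta]\,r-[y_1,\eta]\,r'=\eta(r^2-r'^2)=0.\qedhere
\end{align*}
\end{proof}

Define the dg algebra $D=T/T\Gamma_2T$. By Corollary~\ref{cor:gamma} we have
\[
T_a\Gamma_2T_b=H\cdot U^{\otimes a}\,\Gamma^2U\,U^{\otimes b}=U^{\otimes a}\,\Gamma^2U\,U^{\otimes b}\cdot H .
\]
Consequently $H\otimes\ext U\cong D\cong\ext U\otimes H$. So $D$ is a bounded complex of free $H$-modules on either side.

\begin{prop}\label{prop:model}
The natural map $D\to\Lambda$ is a quasi-isomorphism. For the filtration induced from $H$, we have $\gr\Lambda=\big(k[y_1,\dots,y_n]/(y_1^\ell,\dots,y_n^\ell)\big)\rtimes K$.
\end{prop}

\begin{proof}
By construction $H_0(D)=\Lambda$. Extend the filtration of $H$ to $D$ by giving each $\omega_i$ filtration degree $\ell$. By \eqref{eq:omega} this filtration is multiplicative, and the $\omega_i$ commute with the $y_j$ in $\gr D$. Thus $\gr D$ is the Koszul complex of $\gr H$ on the sequence $y_1^\ell,\dots,y_n^\ell$. Since $\gr H$ is free over $k[y_1,\dots,y_n]$, its homology is concentrated in degree zero. The filtration is exhaustive and bounded below, so both assertions follow.
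\end{proof}

In particular $\Lambda$ is free over $K$ on each side, as is known from \cite{BK}. From now on we identify the derived categories of modules, and of bimodules, over $D$ and over $\Lambda$.

\section{Cohomology operators}\label{sec:ops}

\subsection{A resolution of the diagonal}
Place $\Gamma_m$ in degree $2m$, and consider the graded $D$-bimodule
\[
X=D\otimes_H\Gamma\otimes_HD .
\]
Inside $T_m$, the bimodule $\Gamma_m$ is contained in both $\cN\otimes_H\Gamma_{m-1}$ and $\Gamma_{m-1}\otimes_H\cN$. These two inclusions define a map of graded bimodules $\kappa\colon X\to X$ of degree $-1$, which vanishes for $m=0$ and otherwise satisfies
\[
\kappa(1\otimes u^m\otimes1)=u\otimes u^{m-1}\otimes1-1\otimes u^{m-1}\otimes u .
\]
Here $\kappa(axb)=(-1)^{|a|}a\kappa(x)b$ for $a,b\in D$. Let $d_X$ be the differential induced by the two factors $D$.

\begin{prop}\label{prop:res}
The map $d_X+\kappa$ makes $X$ a dg bimodule, and multiplication $X\to D\otimes_HD\to D$ is a quasi-isomorphism. Moreover $X\otimes_DM\to M$ is a quasi-isomorphism for every $\Lambda$-module $M$.
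\end{prop}

\begin{proof}
The square of $d_X+\kappa$ is a bimodule map, so we may evaluate it on the elements $1\otimes u^m\otimes1$. On such an element $\kappa^2$ vanishes, because $u^2=0$ in $D$ and the two mixed terms cancel. What remains is
\[
1\otimes(du\cdot u^{m-1}-u^{m-1}\cdot du)\otimes1,
\]
and this is zero by Lemma~\ref{lem:dgamma}.

Filter $X$ and $D$ by the total number of factors $\omega_i$. The map $\kappa$ preserves this number, while $d_X$ and $d$ lower it. The associated graded map is obtained by tensoring $H$ with
\[
\ext U\otimes\Gamma^\bullet U\otimes\ext U\longrightarrow\ext U,
\]
which is the Koszul resolution of the exterior algebra as a bimodule. Hence $X\to D$ is a quasi-isomorphism.

Finally, filter $X$ by $m$. Each layer is induced from $D\otimes_H\Gamma_m$, a bounded complex of free right $H$-modules. So $X$ is semifree as a right dg $D$-module, and $X\to D$ is a homotopy equivalence of right modules.
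\end{proof}

\subsection{The operators}
Let $\chi_1,\dots,\chi_n$ be the basis of $U^*$ dual to the $\omega_i$. The polynomial ring $k[\chi]$ is the graded dual of $\Gamma^\bullet U$, through the pairing $\langle q,u^m\rangle=q(u)$ for $q$ of degree $m$. For $q$ homogeneous of degree $e$, let $\iota_q\colon\Gamma\to\Gamma$ be the left $H$-linear extension of the transpose of multiplication by $q$. Thus
\[
\iota_q(u^m)=q(u)\,u^{m-e},
\]
where the right side is zero for $m<e$.

\begin{prop}\label{prop:ops}
If $q$ is $G$-invariant, then $\iota_q$ is a map of $H$-bimodules, and $1\otimes\iota_q\otimes1$ is a chain map $X\to X[2e]$. This defines an algebra homomorphism
\[
k[\chi]^G\longrightarrow\HH^*(\Lambda),\qquad q\longmapsto z_q,
\]
which doubles degrees.
\end{prop}

\begin{proof}
Invariance of $q$ implies that $\iota_q$ is right $K$-linear. Let $u$ be generic and put $\tilde y=y_j+\rho_j(u)$. By Lemma~\ref{lem:dunkl},
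\[
\iota_q(u^m\tilde y)=\iota_q(\tilde y\,u^m)=q(u)\,\tilde y\,u^{m-e}=\iota_q(u^m)\,\tilde y .
\]
As $\rho_j(u)\in K$, it follows that $\iota_q(u^my_j)=\iota_q(u^m)y_j$. The elements $u^m$ generate $\Gamma$ as a left module, so $\iota_q$ is right $H$-linear.

The map $1\otimes\iota_q\otimes1$ commutes with $d_X$. It commutes with $\kappa$, as one sees on the elements $1\otimes u^m\otimes1$. Finally $\iota_q\iota_{q'}=\iota_{qq'}$, and the graded endomorphism ring of $X$ in the derived category of bimodules is $\HH^*(\Lambda)$ by Propositions~\ref{prop:model} and~\ref{prop:res}.
\end{proof}

Let $e_i$ be the $i$-th elementary symmetric polynomial, and put
\begin{equation}\label{eq:q}
q_i=\begin{cases}e_i(\chi_1,\dots,\chi_n)&\text{if $\ell$ is even},\\ e_i(\chi_1^2,\dots,\chi_n^2)&\text{if $\ell$ is odd},\end{cases}
\qquad z_i=z_{q_i}.
\end{equation}
The $q_i$ are $G$-invariant and form a regular sequence in $k[\chi]$.

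\subsection{Koszul objects}
Let $\cJ\subseteq\Db(\Lambda)$ be the triangulated subcategory generated by the induced modules $\Lambda\otimes_KY$. Fix positive integers $a_1,\dots,a_n$, and let $m_j$ be the cohomological degree of $z_j^{a_j}$.

\begin{prop}\label{prop:koszul}
For every $\Lambda$-module $M$ there are objects $M=M^0,M^1,\dots,M^n$ of $\Db(\Lambda)$ and triangles
\begin{equation}\label{eq:triangle}
M^j\longrightarrow M^{j-1}\xrightarrow{\ q_j^{a_j}\ }M^{j-1}[m_j]\longrightarrow M^j[1]
\end{equation}
with the following properties.
\begin{enumerate}[(i)]
\item The ring $k[\chi]^G$ acts on each $M^j$ by endomorphisms of these triangles, and $q$ acts on $M$ as $z_q$.
\item The object $M^j$ and its action depend only on $M$ and $a_1,\dots,a_j$.
\item The object $M^n$ belongs to $\cJ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C^j\subseteq\Gamma^\bullet U$ be the graded dual of $k[\chi]/(q_1^{a_1},\dots,q_j^{a_j})$. The sequence $q_1^{a_1},\dots,q_n^{a_n}$ is regular. Hence contraction with $q_j^{a_j}$ maps $C^{j-1}$ onto itself with kernel $C^j$, and $C^n$ is finite dimensional.

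Let $\Gamma^{(j)}\subseteq\Gamma$ be the common kernel of the first $j$ contractions. By Proposition~\ref{prop:ops} and Corollary~\ref{cor:gamma}, it is a sub-bimodule equal to both $H\cdot C^j$ and $C^j\cdot H$. Put $X^j=D\otimes_H\Gamma^{(j)}\otimes_HD$. We obtain exact sequences of dg bimodules
\[
0\to X^j\to X^{j-1}\to X^{j-1}[m_j]\to0,
\]
whose terms are free as graded right $D$-modules. They are compatible with every $\iota_q$ for $q$ invariant. Setting $M^j=X^j\otimes_DM$ gives the triangles, and properties (i) and (ii).

The dg module $M^n=D\otimes_H\Gamma^{(n)}\otimes_HM$ has a finite filtration whose layers are shifts of $D\otimes_HM'_m$, where $M'_m=\Gamma^{(n)}_m\otimes_HM$. Each $M'_m$ is a finite dimensional $H$-module, so it has a finite resolution by modules $H\otimes_KY$ by Lemma~\ref{lem:induced}. The functor $D\otimes_H-$ is exact and sends $H\otimes_KY$ to $D\otimes_KY$. This is quasi-isomorphic to $\Lambda\otimes_KY$, because $D\to\Lambda$ is a quasi-isomorphism between bounded complexes of free right $K$-modules. This proves (iii).
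\end{proof}

\section{Main theorem}\label{sec:main}

Take all $a_j=1$ in Proposition~\ref{prop:koszul}. For $\Lambda$-modules $M$ and $N$ put $E_j=\Hom^*(M^j,N)$, so that $E_0=\Ext^*_\Lambda(M,N)$. The triangles \eqref{eq:triangle} give exact sequences
\begin{equation}\label{eq:les}
E_{j-1}^{\,t-m_j}\xrightarrow{\ q_j\ }E_{j-1}^{\,t}\longrightarrow E_j^{\,t}\longrightarrow E_{j-1}^{\,t-m_j+1},
\end{equation}
which are linear over $k[q_1,\dots,q_n]$. By induction on $j$, each $E_j$ is finite dimensional in every degree and vanishes in negative degrees.

\begin{prop}\label{prop:fg}
If $N$ is projective over $K$, then $\Ext^*_\Lambda(M,N)$ is finitely generated over $k[z_1,\dots,z_n]$ for every $M$.
\end{prop}

\begin{proof}
The module $N$ is injective over $K$. Hence $\Ext^*_\Lambda(\Lambda\otimes_KY,N)=\Ext^*_K(Y,N)$ is concentrated in degree zero. Since $M^n\in\cJ$, the space $E_n$ has finite total dimension.

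Suppose that $E_j$ is finitely generated over $k[q_{j+1},\dots,q_n]$. By \eqref{eq:les}, the quotient $E_{j-1}/q_jE_{j-1}$ embeds in $E_j$, so it is finitely generated over the same Noetherian ring. As $E_{j-1}$ is bounded below, the graded Nakayama lemma shows that $E_{j-1}$ is finitely generated over $k[q_j,\dots,q_n]$. Descending induction on $j$ completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a sum of blocks of $\Lambda$ all of whose modules are projective over $K$. Then $\HH^*(B)$ and all the modules $\Ext^*_B(M,N)$ are finitely generated over $k[z_1,\dots,z_n]$, and $B$ satisfies $\Fg$. If $p=0$ or $p>n$, this applies to $B=\Lambda$, for every $f$.
\end{thm}

\begin{proof}
The assertion about $\Ext$ is Proposition~\ref{prop:fg}. For Hochschild cohomology we use the argument of \cite{EHSST}. Every simple $B$-bimodule has the form $\Hom_k(S,S')$ with $S$ and $S'$ simple, and there is an $\HH^*(B)$-linear isomorphism
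\[
\HH^*(B,\Hom_k(S,S'))\cong\Ext^*_B(S,S').
\]
Induction on length and the long exact sequence show that $\HH^*(B,L)$ is finitely generated over $k[z_1,\dots,z_n]$ for every finite dimensional bimodule $L$. In particular this holds for $L=B$.

The subalgebra generated by $\HH^0(B)$ and the $z_i$ is therefore as required in $\Fg$. Finally, $K$ is semisimple when $p=0$ or $p>n$.
\end{proof}

Symmetric polynomials in $x_1^2,\dots,x_n^2$ are central in $H$ \cite{Naz}. Hence $\Lambda$ has a direct factor $B_0$ whose modules are exactly the $\Lambda$-modules on which every $x_i$ is nilpotent. In the dictionary of \cite{KKT}, this factor corresponds to a cyclotomic quotient of the odd nilHecke algebra of \cite{EKL}.

\begin{cor}\label{cor:nil}
The algebra $B_0$ satisfies $\Fg$ in every characteristic $p\ne2$.
\end{cor}

\begin{proof}
Let $\mathcal C_n$ be the Clifford algebra generated by the $c_i$, and let $A\subseteq H$ be generated by $\mathcal C_n$ and the $x_i$. Let $L$ be the irreducible $\mathcal C_n$-supermodule, with the $x_i$ acting as zero. The analogue of Kato's theorem \cite[\S4]{BK}, \cite[Ch.~16]{Kl} says that $H\otimes_AL$ is irreducible, and that up to parity it is the only irreducible $H$-supermodule on which all $x_i$ are nilpotent.

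Its restriction to $K$ is $K\otimes_{\mathcal C_n}L$, which is projective because $\mathcal C_n$ is semisimple. So all $B_0$-supermodules are projective over $K$. Every $B_0$-module $M$ is a direct summand of a supermodule, namely the sum of $M$ and its twist by the parity automorphism. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Complexity}
The complexity of $M$ is the least $c\ge0$ such that, for all $N$, the dimension of $\Ext^t_\Lambda(M,N)$ is $O(t^{c-1})$ as $t\to\infty$. Put $r=\lfloor n/p\rfloor$ if $p>0$, and $r=0$ if $p=0$.

\begin{thm}\label{thm:cx}
Every $\Lambda$-module has complexity at most $n+r$.
\end{thm}

\begin{proof}
For odd $p$, the $p$-rank of $G$ is that of $S_n$, which is $r$. By the theorems of Evens \cite{Ev} and Quillen \cite{Qu}, the dimension of $\Ext^t_K(Y,N)$ is $O(t^{r-1})$; for $r=0$ it vanishes for $t>0$. Since $M^n\in\cJ$, the dimension of $E_n^t$ is also $O(t^{r-1})$, and for $r=0$ it vanishes for large $t$. By \eqref{eq:les},
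\[
\dim E_{j-1}^{\,t}\le\sum_{i\ge0}\dim E_j^{\,t-im_j}.
\]
Each of the $n$ steps thus raises the exponent by at most one.
\end{proof}

\subsection{Self-extensions}
Suppose that $p>0$, and let $\zeta\in\mathrm H^*(G,k)$ be homogeneous of positive even degree. Tensoring with $\zeta$ gives a natural graded endomorphism of each object of $\Db(K)$, which we also denote by $\zeta$. For $Q\in\Db(\Lambda)$, call $v\in\Hom^*(Q,Q)$ a \emph{lift} if its restriction to $K$ is $\zeta^{p^a}$ for some $a\ge0$. The proof of the next lemma follows the pattern of \cite{HS}.

\begin{lem}\label{lem:lift}
Every direct summand of an object of $\cJ$ has a lift.
\end{lem}

\begin{proof}
Call a lift $v$ on $Q$ \emph{central} if the following holds for every lift $v'$ on any object $Q'$. After replacing $v$ and $v'$ by suitable $p$-power powers of equal degree, the operator
\[
\operatorname{ad}\colon g\longmapsto v'g-gv
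\]
vanishes on $\Hom^*(Q,Q')$. Note that replacing $v$ and $v'$ by their $p$-th powers replaces $\operatorname{ad}$ by $\operatorname{ad}^p$. We show that every object of $\cJ$ has a central lift.

First let $Q=\Lambda\otimes_KY$. For a $K$-bimodule $L$ that is free on the right, the object $L\otimes_KY$ has two commuting endomorphisms, $1\otimes\zeta$ and $\zeta$. Their difference $\theta_L$ is compatible with the triangles coming from short exact sequences of such bimodules. It vanishes for $L=V\rtimes K$, since then $L\otimes_KY=V\otimes Y$. By Proposition~\ref{prop:model}, the bimodule $\Lambda$ has a finite filtration with layers of this form. Hence $\theta_\Lambda$ is nilpotent, and $v=1\otimes\zeta^{p^a}$ is a lift for large $a$.

This lift is central. Indeed, under the isomorphism $\Hom^*(Q,Q')\cong\Hom^*_K(Y,\Res Q')$, composition with a power of $v$ and composition with a lift on $Q'$ of the same degree both become multiplication by the same power of $\zeta$.

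Next let $Q_1\to Q_2\to Q_3\to Q_1[1]$ be a triangle in which $Q_1$ and $Q_2$ have central lifts $v_1$ and $v_2$. After taking powers, we may assume that both restrict to $\zeta^{p^a}$ and that they commute with the first map. Complete them to a graded endomorphism $(v_1,v_2,v_3)$ of the triangle. The difference $\Res v_3-\zeta^{p^a}$ is part of an endomorphism of the restricted triangle whose other two components vanish. It therefore has square zero. It also commutes with $\zeta$, so $v_3^p$ is a lift.

Let $v'$ be a lift on $Q'$. After taking further powers, $\operatorname{ad}$ vanishes on $\Hom^*(Q_1,Q')$ and on $\Hom^*(Q_2,Q')$. The long exact sequence then gives $\operatorname{ad}^2=0$ on $\Hom^*(Q_3,Q')$, so that $\operatorname{ad}^p=0$. Thus $v_3^p$ is central, and the claim about $\cJ$ follows.

Finally, a suitable power of a central lift on $Q$ commutes with all endomorphisms of $Q$, including the idempotents. Its component on any direct summand is a lift.
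\end{proof}

\begin{thm}\label{thm:AR}
Let $p\ne2$. If $\Ext^t_\Lambda(M,M)=0$ for all large $t$, then $M$ is projective. In particular, every cyclotomic Sergeev algebra satisfies the Auslander--Reiten conjecture.
\end{thm}

\begin{proof}
The hypothesis implies that every $z_i$ acts nilpotently on $M$. We first show that $M$ is projective over $K$. This is automatic for $p=0$, so assume $p>0$.

Choose the exponents $a_1,\dots,a_n$ of Proposition~\ref{prop:koszul} one after another, as follows. Suppose that every $q_i$ acts nilpotently on $M^{j-1}$, and take $a_j$ so that $q_j^{a_j}$ acts as zero. Then the triangle \eqref{eq:triangle} splits, so $M^{j-1}$ is a direct summand of $M^j$. Moreover every $q_i$ acts nilpotently on $M^j$, since it does so on the other two terms of the triangle. It follows that $M$ is a direct summand of $M^n\in\cJ$.

By Lemma~\ref{lem:lift}, each homogeneous $\zeta\in\mathrm H^*(G,k)$ of positive even degree has a lift on $M$. This lift is nilpotent by hypothesis, so $\zeta$ acts nilpotently on $\Res M$. By Evens' theorem \cite{Ev}, the ring $\mathrm H^{\mathrm{ev}}(G,k)$ is finitely generated, and each $\Ext^*_K(M,Y)$ is a finitely generated module over it. Hence these groups vanish in large degrees. As $K$ is self-injective, $M$ is projective over $K$.

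Now Proposition~\ref{prop:fg} shows that $\Ext^*_\Lambda(N,M)$ is finitely generated over $k[z_1,\dots,z_n]$ for every $N$. The $z_i$ act on it through $M$, hence nilpotently, so it vanishes in large degrees. Taking $N=\Lambda/\operatorname{rad}\Lambda$, we see that $M$ has finite injective dimension. Since $\Lambda$ is self-injective, $M$ is projective.
\end{proof}

\begin{rem}\label{rem:gap}
When $3\le p\le n$, Lemma~\ref{lem:lift} lifts the cohomology of $G$ to each Koszul object $M^n$, but the power of $\zeta$ that is required may grow with $a_1,\dots,a_n$. To obtain $\Fg$ for all blocks by this method, one would need to lift a fixed power of $\zeta$ to $\HH^*(\Lambda)$ itself. We have not proved that such a lift exists.
\end{rem}

\end{document}
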